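\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cl}{{\rm cl}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{When nearly cyclic orderings of matroids are cyclic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A cyclic ordering of the ground set of a matroid is {\em nearly $(s,t)$-cyclic} if any $s-1$ consecutive elements lie in an $s$-element circuit and any $t-1$ consecutive elements lie in a $t$-element cocircuit. Brettell, Semple, and Toft proved that, for $s,t\ge 3$, such an ordering of a large enough matroid is ``$(s,t)$-cyclic'', meaning that these circuits and cocircuits can be taken to be regularly spaced intervals. They asked for the tight bound on the number $n$ of elements. We answer this question for all $s$ and $t$. In particular, the tight bound is $n\ge 3s+t-5$ if $3\le s<t$, and it is $n\ge 4s-7$ if $s=t\ge 4$. More precisely, we determine all triples $(s,t,n)$ for which some $n$-element matroid has an ordering that is nearly $(s,t)$-cyclic but not $(s,t)$-cyclic.
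\end{abstract}

\maketitle

\section{Introduction}

Wheels and whirls, the exceptions in Tutte's Wheels-and-Whirls Theorem~\cite{tut66}, can be ordered cyclically so that each pair of consecutive elements lies in both a triangle and a triad. Spikes and swirls have the corresponding property for triples of consecutive elements, with circuits and cocircuits of size four. Brettell, Chun, Fife, and Semple~\cite{bre19b}, and then Brettell, Semple, and Toft~\cite{bst}, showed that a local condition of this kind forces a rigid global pattern once the matroid is large. In this paper, we find exactly how large it has to be.

The following terminology is from~\cite{bst}. Let $s,t\ge 2$ be integers, and let $\sigma=(e_1,e_2,\ldots,e_n)$ be a cyclic ordering of the ground set of a matroid $M$, with subscripts read modulo $n$. We call $\sigma$ {\em nearly $(s,t)$-cyclic} if each set of $s-1$ consecutive elements extends to an $s$-element circuit, and each set of $t-1$ consecutive elements extends to a $t$-element cocircuit. It is understood that $M$ has a circuit and a cocircuit of these sizes. Thus $r(M)\ge s-1$ and $r^*(M)\ge t-1$, and so $n\ge s+t-2$. We call $\sigma$ {\em $(s,t)$-cyclic} if
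\begin{enumerate}[(i)]
\item the set of integers $i$ for which $\{e_i,e_{i+1},\ldots,e_{i+s-1}\}$ is an $s$-element circuit contains $1$ or $2$, and is closed under adding $2$; and
\item the same is true of the set of integers $i$ for which $\{e_i,e_{i+1},\ldots,e_{i+t-1}\}$ is a $t$-element cocircuit.
\end{enumerate}
A matroid is {\em (nearly) $(s,t)$-cyclic} if it has an ordering of that kind. We shall say that $\sigma$ is {\em $(s,t)$-exceptional}, or just {\em exceptional}, if it is nearly $(s,t)$-cyclic but not $(s,t)$-cyclic. For example, label the Fano matroid by $\Z_7$ so that its lines are the sets $\{i,i+1,i+3\}$. The natural ordering is then $(3,4)$-exceptional. Duality interchanges $s$ and $t$, so we state our results for $s\le t$.

For $s=t\ge 3$, it was shown in~\cite[Theorem~1.1]{bre19b} that there are no exceptional orderings when $n\ge 6s-10$. The best previous result that we know of is~\cite[Theorem~1.1]{bst}, which gives the same conclusion whenever $3\le s\le t$ and
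\begin{equation}\label{old}
n\ge \max\{3s+t-5,\ s+2t-1\}.
\end{equation}
Finding the tight bound for all $s,t\ge 2$ is posed as an open problem in~\cite{bst}. If $s=t=2$, there is no bound, as every ordering of a direct sum of copies of $U_{1,2}$ is nearly $(2,2)$-cyclic. Our first theorem settles all other cases.

\begin{theorem}\label{threshold}
Let $s$ and $t$ be integers with $2\le s\le t$ and $t\ge 3$, and let
\[
N(s,t)=
\begin{cases}
t, & \mbox{if $s=2$};\\
7, & \mbox{if $s=t=3$};\\
4s-7, & \mbox{if $s=t\ge 4$};\\
3s+t-5, & \mbox{if $3\le s<t$}.
\end{cases}
\]
Then every nearly $(s,t)$-cyclic ordering of a matroid with at least $N(s,t)$ elements is $(s,t)$-cyclic. If $s\ge 3$, then some matroid with $N(s,t)-1$ elements has an $(s,t)$-exceptional ordering. If $s\ge 4$, this matroid can be chosen to have no $(s,t)$-cyclic ordering at all.
\end{theorem}

\noindent When $s=2$, the condition $n\ge t$ is automatic. Theorem~\ref{threshold} shows that the term $s+2t-1$ can be deleted from~(\ref{old}), which asymptotically halves the bound when $s$ is fixed and $t$ grows. It also shows that the term $3s+t-5$, which was suspected in~\cite{bst} not to be tight, is tight whenever $s<t$.

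An $(s,t)$-cyclic matroid with more than $s+t-2$ elements exists only if $s$ and $t$ have the same parity (see Lemma~\ref{parity}). Hence we obtain the following.

\begin{corollary}
If $3\le s<t$ and $s\not\equiv t\bmod{2}$, then the largest nearly $(s,t)$-cyclic matroids have exactly $3s+t-6$ elements.
\end{corollary}

Not every size below $N(s,t)$ admits an exceptional ordering. Our second theorem says which sizes do.

\begin{theorem}\label{spectrum}
Let $s$, $t$, and $n$ be integers with $3\le s\le t$ and $n\ge s+t-2$. If $t\ge 4$, then there is an $n$-element matroid with an $(s,t)$-exceptional ordering if and only if either
\begin{enumerate}[{\rm (i)}]
\item $n+s+t$ is even and $n\le \min\{3s+t-6,\ s+3t-8\}$; or
\item $n+s+t$ is odd, $n\le \min\{2s+t-4,\ \frac{3}{2}(s+t)-5\}$, and $(s,t)$ is neither $(3,5)$ nor $(3,6)$.
\end{enumerate}
If $s=t=3$, then there is such a matroid if and only if $n=6$.
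\end{theorem}

As in~\cite{bst}, our upper bounds come from following the element that completes an interval to a circuit or cocircuit as the interval moves around $\sigma$. Lemmas~\ref{basic}(v) and~\ref{steps} below adapt arguments from \cite[Lemmas~4.1 and~4.4--4.6]{bst}. The new step is a classification of the possible local patterns that needs only $n\ge s+t+1$. For the lower bounds, we construct matroids from prescribed sets and ranks, in the spirit of the cyclic-flat axioms of Sims~\cite{sim80} and Bonin and de Mier~\cite{bon08}. The extremal matroids realise a pattern of circuits that is ruled out, for large $n$, in the last step of the proof of~\cite[Theorem~1.1]{bst}.

There is a parallel line of work in which all subsets of a given size, rather than only the consecutive ones, must lie in small circuits and cocircuits. See Miller~\cite{mil14}, Oxley et al.~\cite{oxl19}, Brettell et al.~\cite{bre19a}, and Brettell and Grace~\cite{bg22}.

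Section~\ref{prelims} fixes notation. In Section~\ref{props}, we classify the local patterns in a nearly $(s,t)$-cyclic ordering, and in Section~\ref{upper} we use this classification to bound the size of an exceptional ordering. Section~\ref{constructions} contains the matching constructions, and the two theorems are deduced in Section~\ref{proofs}. For undefined matroid terms, see~\cite{ox11}.

\section{Preliminaries}
\label{prelims}

Throughout, we put
\[
a=s-1,\qquad b=t-1,\qquad g=n-a-b,
\]
so $g\ge 0$. We take the ground set to be $E=\Z_n$ and $\sigma$ to be its natural cyclic ordering. For integers $i\le j$, we write $[i,j]$ both for the interval $\{i,i+1,\ldots,j\}$ of integers and for its image in $E$. For an integer $z$, let $z^+=\max\{z,0\}$. In this notation, the parity conditions and inequalities in Theorem~\ref{spectrum}(i) and~(ii) become, respectively,
\begin{gather}
\mbox{$g$ is even,}\qquad g\le 2a-2,\qquad g\le 2b-4; \tag{E}\label{E}\\
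\mbox{$g$ is odd,}\qquad g\le a-1,\qquad 2g\le a+b-4. \tag{O}\label{O}
\end{gather}

By {\em orthogonality}, we mean the fact that a circuit and a cocircuit never have exactly one common element. We also use the following result~\cite[Lemma~3.3]{bst}.

\begin{lemma}\label{parity}
If an $(s,t)$-cyclic matroid has $n>s+t-2$ elements, then $n$ is even and $s\equiv t\bmod{2}$.
\end{lemma}

\section{Properties of Nearly Cyclic Orderings}
\label{props}

In this section, $\sigma$ is a nearly $(s,t)$-cyclic ordering of a matroid $M$, where $a,b\ge 2$ and $g\ge 3$. We do not assume that $a\le b$. For integers $i$ and $j$, let $A_i=[i-a+1,i]$ and $B_j=[j,j+b-1]$. Choose circuits and cocircuits
\begin{align*}
C_i&=A_i\cup\{i+p_i\}, &&\mbox{where $1\le p_i\le b+g$},\\
D_j&=B_j\cup\{j-q_j\}, &&\mbox{where $1\le q_j\le a+g$},
\end{align*}
so that $p_i$ and $q_j$ depend only on $i$ and $j$ modulo $n$. Put
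\[
x_j=q_j-a\qquad\mbox{and}\qquad y_i=p_i-b,
\]
and note that $x_j,y_i\le g$.

There are two useful symmetries. {\em Reversal} relabels each element $e$ as $-e$. It replaces $p_i$ by $b+g+1-p_{a-1-i}$, and $q_j$ by $a+g+1-q_{1-b-j}$. {\em Transposition} makes the same relabelling and also replaces $M$ by $M^*$. It interchanges $a$ and $b$, and replaces $p_i$ by $q_{-i}$, and $q_j$ by $p_{-j}$.

We think of the subscripts $i$ and $j$ as indexing the {\em rows} and {\em columns} of an array. A {\em cell} is a pair $(i,j)$ of integers whose {\em gap} $u=j-i-1$ satisfies $0\le u\le g$. For a cell $(i,j)$, the sets $A_i$ and $B_j$ are disjoint. The cell is {\em marked} if $i+p_i\in B_j$.

\begin{lemma}\label{basic}
The following hold for all integers $i$ and $j$.
\begin{enumerate}[{\rm (i)}]
\item If $(i,j)$ is a cell with gap $u$, then
\[
\mbox{$(i,j)$ is marked}\iff y_i\le u<p_i\iff x_j\le u<q_j.
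\]
\item If $x_j\ge 0$ and $y_j\ge 0$, then $x_j+y_j=g$.
\item If $p_i\le g+1$ and $q_{i+g+2}\le g+1$, then $p_i+q_{i+g+2}=g+2$.
\item We have
\begin{align*}
\mbox{$[j,j+b]$ is a cocircuit}&\iff x_j=g\iff q_{j+1}=1,\\
\mbox{$[i-a+1,i+1]$ is a circuit}&\iff p_i=1\iff y_{i+1}=g.
\end{align*}
\item If $p_{i+1}=p_i-1$, then $g+2\le p_i\le b$. If $q_{j+1}=q_j+1$, then $g+2\le q_{j+1}\le a$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the two pairs of inequalities say that $i+p_i\in B_j$ and that $j-q_j\in A_i$. If just one of these held, then $|C_i\cap D_j|=1$, contrary to orthogonality.

In (ii), we have $A_j\cap B_j=\{j\}$, while $j+p_j\notin B_j$ and $j-q_j\notin A_j$. By orthogonality, $j+p_j\equiv j-q_j\bmod{n}$. As $0<p_j+q_j<2n$, it follows that $p_j+q_j=n$, which proves (ii). Part (iii) is the reversal of (ii).

For (iv), if $x_j=g$ or $q_{j+1}=1$, then $[j,j+b]$ is $D_j$ or $D_{j+1}$. Conversely, suppose $[j,j+b]$ is a cocircuit. Whether a cell is marked depends only on the chosen circuits, and (i) holds for every choice of cocircuits. Using $[j,j+b]$ in place of $D_j$, we see that the only marked cell in column $j$ has gap $g$. By (i), this forces $x_j=g$. Using $[j,j+b]$ in place of $D_{j+1}$, we see that the only marked cell in column $j+1$ has gap $0$, which forces $q_{j+1}=1$. The second line of (iv) follows by transposition.

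For (v), suppose $p_{i+1}=p_i-1$. Eliminating $i+p_i$ from the distinct circuits $C_i$ and $C_{i+1}$ gives a circuit $C\subseteq A_i\cup\{i+1\}$. As $A_i$ is independent, $i+1\in C$, and so $C\cap B_{i+1}=\{i+1\}$. By orthogonality, the remaining element of $D_{i+1}$ is in $A_i$. Thus $(i,i+1)$ is marked, and $p_i\le b$. By reversal, $b+g+1-p_{i+1}\le b$, that is, $p_i\ge g+2$. Transposition gives the second statement.
\end{proof}

Column $j$ is {\em high} if $x_j\ge 1$, and row $i$ is {\em high} if $y_i\ge 1$. By Lemma~\ref{basic}(i) with $u=0$, column $j$ is high if and only if row $j-1$ is high.

\begin{lemma}\label{steps}
\leavevmode
\begin{enumerate}[{\rm (i)}]
\item If columns $j$ and $j+1$ are high, then either
\begin{enumerate}[{\rm (a)}]
\item $x_{j+1}=x_j$ and $y_{j-x_j}=x_j$, or
\item $x_{j+1}=x_j+2$ and $p_{j-x_j-1}=x_j+1$.
\end{enumerate}
If column $j+2$ is also high, then $x_{j+2}-x_{j+1}=x_{j+1}-x_j$.
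\item If rows $i$ and $i-1$ are high, then either $y_{i-1}=y_i$, or $y_{i-1}=y_i+2$ and $q_{i+y_i+1}=y_i+1$. If row $i-2$ is also high, then $y_{i-2}-y_{i-1}=y_{i-1}-y_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By transposition, it suffices to prove (i). Let $x=x_j$ and $x'=x_{j+1}$. For $1\le v\le g$, consider the cells $(j-v,j)$ and $(j-v,j+1)$. The first is marked if and only if $x<v\le x+a$, and the second is marked if and only if $x'\le v<x'+a$. If only the first is marked, then $p_{j-v}=v$. If only the second is marked, then $y_{j-v}=v$. By Lemma~\ref{basic}(v), neither outcome occurs for two consecutive values of $v$. The same lemma gives $x'\neq x+1$.

If $x'\ge x+2$, then the first outcome occurs for $v=x+1$. It also occurs for $v=x+2$ unless $x'=x+2$, so (b) holds. If $x'\le x$, then the second outcome occurs for $v=x'$. It also occurs for $v=x'+1$ unless $x'=x$, so (a) holds.

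Now suppose column $j+2$ is high. If (a) holds for $j$ and (b) holds for $j+1$, then $p_{j-x}$ equals both $b+x$ and $x+1$. If (b) holds for $j$ and (a) holds for $j+1$, then $p_{j-x-1}$ equals both $x+1$ and $b+x+2$. As $b\ge 2$, neither is possible.
\end{proof}

A {\em run} is a finite, non-empty sequence of consecutive high columns that is preceded and followed by columns that are not high. Unless every column is high, each high column lies in a run. The next lemma, which is the key to the upper bounds, shows that there are only three types of run. By rotating the labels, we may take any given run to start at column $1$.

\begin{lemma}\label{runs}
If columns $1,2,\ldots,m$ form a run, then one of the following holds:
\begin{enumerate}[{\rm (I)}]
\item $m=1$ and $x_1=y_0=1$;
\item $m=1$ and $x_1=y_0=g$; or
\item $g=2m$, and $x_j=2j$ and $y_{j-1}=g-2(j-1)$ for all $1\le j\le m$.
\end{enumerate}
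\end{lemma}

\begin{proof}
Rows $0,1,\ldots,m-1$ are high, and row $-1$ is not. If $x_1\ge 2$, then the cell $(-1,1)$ is unmarked, and so $p_{-1}=1$. By Lemma~\ref{basic}(iv) and transposition,
\begin{equation}\label{ends}
x_1\ge 2\ \Longrightarrow\ y_0=g,\qquad\mbox{and}\qquad y_{m-1}\ge 2\ \Longrightarrow\ x_m=g.
\end{equation}
If $m=1$, this gives (I) or (II). So assume $m\ge 2$. By Lemma~\ref{basic}(ii), we have $x_j+y_j=g$ for $1\le j\le m-1$.

Suppose $x_1=1$. Then $y_1=g-1$. As $y_0\le g$, Lemma~\ref{steps}(ii) implies that $y_i=g-1$ for all $0\le i\le m-1$. Hence $x_{m-1}=1$ and, by~(\ref{ends}), $x_m=g$. So $q_{m+1}=1$ and, by Lemma~\ref{steps}(i), $g=3$. Now the cell $(m-2,m+1)$, which has gap $2$, is marked because $y_{m-2}=2$, and is unmarked because $q_{m+1}=1$. This contradiction shows that $x_1\ge 2$. By transposition, $y_{m-1}\ge 2$.

By~(\ref{ends}), $y_0=x_m=g$. Since $y_1=g-x_1<y_0$, Lemma~\ref{steps}(ii) gives $y_i=g-2i$ for $0\le i\le m-1$. Thus $x_j=2j$ for $1\le j\le m-1$. Lastly, $x_{m-1}=g-y_{m-1}<x_m$, so $g=x_m=x_{m-1}+2=2m$, and (III) holds.
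\end{proof}

\begin{lemma}\label{typeII}
If there is a run of type {\rm (II)}, then $\sigma$ is $(s,t)$-cyclic.
\end{lemma}

\begin{proof}
Say $x_1=y_0=g$. Then $q_2=1$, so neither column $2$ nor row $1$ is high. As $y_0>2$, the cell $(0,3)$ is unmarked. If $p_1\ge 2$, then $(1,3)$ is marked, and these two cells force $q_3=2=q_2+1$, contrary to Lemma~\ref{basic}(v). Hence $p_1=1$ and $y_2=g$. So a run starts at column $3$, and it is not of type (I). Nor is it of type (III), since $x_3=2$ would imply that $(0,3)$ is marked. Thus it is of type (II).

By induction and periodicity, $x_j=y_{j-1}=g$ and $q_{j+1}=p_j=1$ for all odd $j$. By Lemma~\ref{basic}(iv), the set $[i-a+1,i+1]$ is a circuit precisely when $i$ is odd, and $[j,j+b]$ is a cocircuit precisely when $j$ is odd. Therefore $\sigma$ is $(s,t)$-cyclic.
\end{proof}

\section{Upper Bounds}
\label{upper}

In the first two lemmas of this section, we keep the notation of Section~\ref{props}.

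\begin{lemma}\label{long}
Let $2\le a\le b$ and $g\ge 3$, and let $\sigma$ be exceptional. If every column is high, or there is a run of type {\rm (III)}, then {\rm (\ref{E})} holds.
\end{lemma}

\begin{proof}
First suppose every column is high. By Lemma~\ref{steps}(i), the periodic sequence $(x_j)$ is non-decreasing. So it is constant, with value $x$ say, and $y_i=x$ for all $i$. By Lemma~\ref{basic}(ii), $g=2x$. Now $p_i=b+x\ge a+x=q_j$ and $p_i+q_j=n\neq g+2$ for all $i$ and $j$. Hence Lemma~\ref{basic}(iii) gives $b+x\ge g+2$, that is, $g\le 2b-4$. It follows that the cells with gap $g$ are marked, so $a+x\ge g+1$, that is, $g\le 2a-2$.

Now suppose columns $1,2,\ldots,m$ form a run of type (III). Then $g=2m\ge 4$. If $g\le a$, then $g\le 2a-4$ and (\ref{E}) holds. So assume $g\ge a+1$. We have
\begin{equation}\label{around}
p_{-h-1}=q_{m+1+h}=2h+1\qquad\mbox{for $0\le h\le m-1$}.
\end{equation}
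Indeed, this follows from Lemma~\ref{basic}(iv) if $h=0$, and from Lemma~\ref{steps} with $j=h$ and $i=m-h$ otherwise. Also, $y_0=g$, so the cell $(0,g+1)$ is marked, and
\begin{equation}\label{last}
q_{2m+1}\ge 2m+1.
\end{equation}

Suppose $a$ is even, and let $h=a/2$. Then $h\le m-1$. By (\ref{around}) and~(\ref{last}), we have $x_{m+1+h}=1$, and column $m+2+h$ is high. This contradicts Lemma~\ref{runs}, so $a$ is odd.

Let $h=(a+1)/2$ and $\pi=m+h$, and note that $h\le m$. By (\ref{around}) and~(\ref{last}), columns $m+1,\ldots,\pi$ are not high, while $x_{\pi+1}\ge 2$. Thus the next run starts at column $\pi+1$ and, by Lemmas~\ref{runs} and~\ref{typeII}, it is again of type (III). Repeating the argument, we see that the runs to the right of column $0$ start exactly at columns $1,\pi+1,2\pi+1,\ldots$. One of them starts at column $n+1$, so $\pi$ divides $n=2\pi+b-1$. Hence $b-1\ge\pi\ge a+1$.

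If $h\le m-1$, then (\ref{around}), applied to the run starting at column $\pi+1$, gives $p_{m-1}=p_{\pi-h-1}=a+2$. But $y_{m-1}=2$, so $a=b$, a contradiction. Therefore $h=m$, that is, $g=a+1$. As $g\ge 4$, we have $a\ge 3$, and so $g\le 2a-2\le 2b-4$.
\end{proof}

\begin{lemma}\label{necessary}
Let $2\le a\le b$ and $g\ge 3$. If $\sigma$ is exceptional, then {\rm (\ref{E})} or {\rm (\ref{O})} holds.
\end{lemma}

\begin{proof}
Call column $j$ {\em low} if $q_j\le g$. Reversal interchanges high and low columns. By Lemmas~\ref{typeII} and~\ref{long}, we may assume that, both for $\sigma$ and for its reversal, every high column is a run of type (I). Hence
\[
g\le q_j\le a+1\qquad\mbox{and}\qquad g\le p_i\le b+1
\]
for all $i$ and $j$, and no two consecutive columns are both high or both low. Thus $x_j+y_j\le 2<g$ and $p_i+q_j\ge 2g>g+2$. By Lemma~\ref{basic}(ii) and~(iii), for all $i$ and $j$,
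\begin{gather}
q_j\le a-1\quad\mbox{or}\quad p_j\le b-1, \label{alt1}\\
q_{i+g+2}\ge g+2\quad\mbox{or}\quad p_i\ge g+2. \label{alt2}
\end{gather}

If some column $j+1$ is high, then $p_j=b+1$, and (\ref{alt1}) gives $g\le q_j\le a-1$. By reversal, $g\le a-1$ if some column is low. If no column is high or low, then $g<q_j\le a$ for all $j$. So $g\le a-1$ in every case. If $g$ is even, then $g\le 2a-4$, and (\ref{E}) holds.

Suppose $g$ is odd and (\ref{O}) fails. Then $a+b\le 2g+3$, so $a=g+1$ and $b\le g+2$. By~(\ref{alt1}), column $i$ is low whenever $p_i\ge g+2$. By~(\ref{alt2}), column $i+g+2$ is high whenever $p_i\le g+1$. Counting over one period, the numbers of low and high columns sum to at least $n$. As $g<a$, no column is both, so the columns are alternately high and low. Say column $1$ is high. Then $y_0=1$ and $p_0=b+1>g$, so the cell $(0,g+1)$ is marked. Hence column $g+1$ is not low, and so it is high. But then $g$ is even, a contradiction.
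\end{proof}

The remaining lemmas of this section deal with small parameters.

\begin{lemma}\label{small}
There is no $(3,t)$-exceptional ordering on $n$ elements if $3\le t\le 6$ and $n=t+2$, or if $t=3$ and $n=4$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a nearly $(3,t)$-cyclic ordering of $M$. First let $n=t+2$, so $5\le n\le 8$. Taking complements of cocircuits, we see that each set $[j,j+2]$ contains a $2$-element hyperplane. Two consecutive elements lie in a triangle, so they do not form a flat. Hence $\{j,j+2\}$ is a flat for all $j$. Intersecting these flats shows that $M$ is simple, and no line with at least three elements contains a pair $\{j,j+2\}$. Thus a triangle containing $\{j,j+1\}$ has the form $\{j,j+1,j+z\}$ with $4\le z\le n-3$, and so $n\in\{7,8\}$.

Up to reflecting the labels, $\{0,1,4\}$ is a triangle. Let $L=\cl(\{0,4\})$. As $1\in L$, neither $3$ nor $-1$ is in $L$. If $n=7$, then $\{3,4,0\}$ is a triangle, so $3\in L$. If $n=8$, then the triangles containing $\{3,4\}$ and $\{7,0\}$ are not contained in $L$, so they are $\{3,4,7\}$ and $\{7,0,3\}$. But then $L=\cl(\{3,7\})$. In each case, we have a contradiction.

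Now let $t=3$ and $n=4$. Then $M$ is loopless, has rank two, and has a triangle. If $M\cong U_{2,4}$, then $\sigma$ is $(3,3)$-cyclic. Otherwise, $M$ has exactly one parallel pair, which we may take to be $\{0,2\}$. The triangles are then $[1,3]$ and $[3,5]$, and the triads are $[0,2]$ and $[2,4]$, so again $\sigma$ is $(3,3)$-cyclic.
\end{proof}

\begin{lemma}\label{two}
If $t\ge 3$, then every nearly $(2,t)$-cyclic ordering is $(2,t)$-cyclic.
\end{lemma}

\begin{proof}
Let $\sigma$ be such an ordering of $M$. Then $M$ is loopless, each parallel class has at least two elements, and each cocircuit is a union of parallel classes. If $n=t$, then $M\cong U_{1,t}$ and the lemma holds. So assume $n>t$, and choose $t$-element cocircuits $D_j=[j,j+b-1]\cup\{d_j\}$.

If $D_j\neq D_{j+1}$, then $D_j-D_{j+1}$ is a non-empty union of parallel classes contained in $\{j,d_j\}$, so $\{j,d_j\}$ is a parallel class. Likewise, if $D_j\neq D_{j-1}$, then $\{j+b-1,d_j\}$ is a parallel class. As $b\ge 2$, these cannot both happen. Also, $D_{j-1}$, $D_j$, and $D_{j+1}$ are not all equal, since their union contains the $t+1$ elements of $[j-1,j+b]$. Hence, after rotating the labels, $D_j=D_{j+1}=[j,j+b]\neq D_{j+2}$ for all odd $j$. It follows that the parallel classes are the pairs $\{j,j+1\}$ with $j$ odd. For even $j$, the pair $\{j,j+1\}$ is therefore not a circuit, and $[j,j+b]$ is not a cocircuit as it contains $j$ but not $j-1$. Thus $\sigma$ is $(2,t)$-cyclic.
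\end{proof}

\section{Constructions}
\label{constructions}

A {\em weighted family} on $E$ is a finite list $\mathcal F$ of subsets of $E$, each member $F$ having a non-negative integer weight $w(F)$, that includes $\emptyset$ with weight $0$, and $E$ with some weight $r$. For $X\subseteq E$, let
\[
\rho(X)=\min\{w(F)+|X-F| : F\in\mathcal F\}.
\]
Members $F$ and $F'$ are {\em compatible} if
\[
\rho(F\cup F')+\rho(F\cap F')\le w(F)+w(F').
\]
This certainly holds if one contains the other. The next lemma is a variant of a familiar construction (compare~\cite{bon08,sim80}).

\begin{lemma}\label{build}
If every two members of $\mathcal F$ are compatible, then $\rho$ is the rank function of a matroid on $E$. A set $X$ is independent in this matroid if and only if $|X\cap F|\le w(F)$ for all $F\in\mathcal F$.
\end{lemma}

\begin{proof}
Clearly $\rho$ is increasing and $0\le\rho(X)\le|X|$. Moreover, $\rho(X)\le\rho(Z)+|X-Z|$ for all $X$ and $Z$. Let $F$ and $F'$ attain the minima defining $\rho(X)$ and $\rho(Y)$. Checking each element, we see that
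\[
|(X\cup Y)-(F\cup F')|+|(X\cap Y)-(F\cap F')|\le|X-F|+|Y-F'|.
\]
Adding the compatibility inequality shows that $\rho(X\cup Y)+\rho(X\cap Y)\le\rho(X)+\rho(Y)$. The last statement is immediate from the definition of $\rho$.
\end{proof}

The {\em dual family} $\mathcal F^*$ consists of the sets $E-F$, for $F\in\mathcal F$, with weights $w(F)+|E-F|-r$. If these weights are non-negative, then $\rho(E)=r$, and the function associated with $\mathcal F^*$ is
\[
\rho^*(X)=|X|-r+\rho(E-X).
\]
In that case, $F$ and $F'$ are compatible in $\mathcal F$ if and only if their complements are compatible in $\mathcal F^*$.

We now describe the sets that we use. Let $p$ and $\bar p$ be positive integers with $n=a+p+\bar p-1$. From now on,
\[
C_i=[i-a+1,i]\cup\{i+p\}.
\]
Thus the extra element of $C_i$ is $p$ places after the last element of the interval, and $\bar p$ places before the first. For an interval $J=[i_1,i_2]$ of integers, let
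\[
P_J=[i_1-a+1,i_2],\qquad Q_J=[i_1+p,i_2+p],\qquad F_J=P_J\cup Q_J=\bigcup_{i\in J}C_i.
\]
If $|J|\le\min\{p,\bar p\}$, then $P_J$ and $Q_J$ are disjoint, and $|F_J|=a+2|J|-1$.

\begin{lemma}\label{compatible}
Let $k$ be an integer such that
\begin{enumerate}[{\rm (i)}]
\item $1\le k\le a-1$,
\item $\min\{p,\bar p\}\ge k+1$ and $\max\{p,\bar p\}\ge 2k+1$, and
\item $k\le a-2$ or $|p-\bar p|\ge a$.
\end{enumerate}
Let $\mathcal F$ be a weighted family with $r=a+k$ that includes every $F_J$ with $1\le|J|\le k$, with weight $a+|J|-1$. Then any two of these sets $F_J$ are compatible.
\end{lemma}

\begin{proof}
By reflection, we may assume $p\le\bar p$. Note that $n\ge a+3k+1$. Let $F=P\cup Q$ and $F'=P'\cup Q'$ be the sets given by intervals $J$ and $J'$ of sizes $m$ and $m'$, and put
\[
\theta=|P\cap P'|+|Q\cap P'|+|P\cap Q'|=|F\cap F'|-|Q\cap Q'|.
\]
If $Q\cap Q'\neq\emptyset$, then $J$ and $J'$ meet, modulo $n$, in an interval $I$ of size $|Q\cap Q'|$. The set $F_I$ is contained in $F\cap F'$ and has weight $|F_I|-|I|$. So, whether or not $Q$ meets $Q'$, we have $\rho(F\cap F')\le\theta$. As $\rho(F\cup F')\le r$, the sets $F$ and $F'$ are compatible if
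\begin{equation}\label{goal}
\theta\le a-k-2+m+m'.
\end{equation}

First suppose $P\cap P'=\emptyset$. Then $\theta\le m+m'$, so (\ref{goal}) holds unless $k=a-1$, $Q\subseteq P'$, and $Q'\subseteq P$. In that case, let $z$ and $z'$ be the first elements of $P$ and $P'$. The first element of $Q$ is $z+a+p-1$. It lies in $P'$ and $z$ does not, so $z'$ is at most $a+p-1$ places after $z$. Likewise, $z$ is at most $a+p-1$ places after $z'$. Hence $n\le 2(a+p-1)$, that is, $\bar p-p\le a-1$, contradicting (iii).

Next suppose $P\cup P'=E$. Then $|P\cap P'|=2a-2+m+m'-n$, and (\ref{goal}) follows because $n\ge a+k+m+m'$.

In the remaining case, $P\cup P'$ is an interval other than $E$. Translating $J'$ by a multiple of $n$, we may assume that $P\cup P'=P_K$, where $K$ is the smallest interval of integers containing $J\cup J'$. We may also assume that neither of $J$ and $J'$ contains the other, and that $K$ begins with $J$ and ends with $J'$. With $\ell=|K|$, we have
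\begin{gather*}
|P\cap P'|=a-1+m+m'-\ell,\\
|Q\cap P'|\le\min\{m,(\ell-p)^+\},\qquad |P\cap Q'|\le(\ell-\bar p)^+.
\end{gather*}
If $\ell\le k+1$, then $\theta=a-1+m+m'-\ell$. Also $\rho(F\cup F')\le a+\ell-1$, as we see from $F_K$ if $\ell\le k$, and from $E$ if $\ell=k+1$. The sum of these two quantities is $w(F)+w(F')$, as required. If $\ell\ge k+2$, then (\ref{goal}) follows provided that $|Q\cap P'|+|P\cap Q'|\le\ell-k-1$. If $\ell\le\bar p$, this holds as $p\ge k+1$. If $\ell>\bar p$, it holds as $m+\ell-\bar p\le k+\ell-(2k+1)$.
\end{proof}

The first construction covers positive even values of $g$.

\begin{proposition}\label{even}
Let $a\le b$ and $g=2k\ge 2$, and suppose that {\rm (\ref{E})} holds. Then there is a matroid $M_k$ on $\Z_n$ for which $\sigma$ is exceptional, and whose $s$-element circuits are precisely the sets $[i-a+1,i]\cup\{i+k+1\}$.
\end{proposition}

\begin{proof}
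Take $p=k+1$, so $\bar p=b+k$. Let $\mathcal F$ consist of $\emptyset$, the set $E$ with weight $r=a+k$, and the sets $F_J$ with $1\le|J|\le k$, with weights $a+|J|-1$. By~(\ref{E}), $k\le a-1$ and $b\ge k+2$. Hence $\bar p\ge 2k+2$, and if $k=a-1$, then $\bar p-p=b-1\ge a$. So Lemmas~\ref{build} and~\ref{compatible} give a matroid $M_k$.

Every non-empty member of $\mathcal F$ has weight at least $a$, and those of weight $a$ are the sets $C_i$. Therefore all $a$-element sets are independent, and the circuits of size $s=a+1$ are the sets $C_i$. None of them is an interval, so $\sigma$ is not $(s,t)$-cyclic.

Since $|F|-w(F)\le k$ for every member $F\neq E$, each set of at least $r+k$ elements has rank $r$. If $|J|=k$, then $F_J$ has $r+k-1$ elements and rank at most $r-1$, so it is a hyperplane. Its complement consists of $\bar p-k=b$ consecutive elements and one further element. As $J$ varies, these $t$-element cocircuits show that $\sigma$ is nearly $(s,t)$-cyclic.
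\end{proof}

When $g$ is odd, we prescribe unions of cocircuits as well as unions of circuits.

\begin{proposition}\label{odd}
Let $2\le a\le b$, where $b\ge 6$ if $a=2$, and suppose that {\rm (\ref{O})} holds. Then there is a matroid on $\Z_n$ for which $\sigma$ is exceptional.
\end{proposition}

\begin{proof}
Write $g=2k-1$, and note that $a\ge g+1$ and $b\ge g+2$. Take $p=g+2$, so $\bar p=b-1$. Let
\[
D_j=[j,j+b-1]\cup\{j-g-1\},
\]
and, for an interval $K$, let $V_K=\bigcup_{j\in K}D_j$. We first show that
\begin{equation}\label{meet}
|F_J\cap V_K|\ge|J|+|K|\qquad\mbox{whenever $1\le|J|,|K|\le k$}.
\end{equation}

Let $J=[i_1,i_2]$ and $K=[j_1,j_2]$ have sizes $\nu$ and $\mu$, so $\mu+\nu\le g+1$. Then $F_J$ is the disjoint union of $P=P_J$ and $Q=Q_J$, and $V_K$ is the disjoint union of $P^*=[j_1,j_2+b-1]$ and $Q^*=[j_1-g-1,j_2-g-1]$. We may assume that $|P\cap P^*|<\mu+\nu$. As each of $P$ and $P^*$ has at least $\mu+\nu$ elements, neither contains the other. So, after translating $K$ by a multiple of $n$, the integer interval $P^*$ begins and ends later than $P$, and begins and ends earlier than $P+n$. Then
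\[
|P\cap P^*|=\alpha^++\beta^+,\quad\mbox{where $\alpha=i_2-j_1+1$ and $\beta=j_2-i_1-g-1$}.
\]
In particular, $\alpha,\beta<\mu+\nu$. Counting the elements of $Q$ beyond each end of $P^*$, and those of $Q^*$ beyond each end of $P$, gives
\begin{align*}
|Q-P^*|&\le(\alpha-\mu+g+3-b)^++(\beta-\mu)^+,\\
|Q^*-P|&\le(\alpha-\nu+g+2-a)^++(\beta-\nu+1)^+.
\end{align*}
Now, if $z<\mu+\nu$ and $\delta$, $\epsilon$, and $\delta+\epsilon$ are integers not exceeding $1$, then
\[
(z-\mu+\delta)^++(z-\nu+\epsilon)^+\le z^+.
\]
Indeed, each term is at most $z^+$ and, if both are positive, then their sum is at most $2z-\mu-\nu+1\le z$. By~(\ref{O}), we may apply this with $(z,\delta,\epsilon)$ equal to $(\alpha,g+3-b,g+2-a)$, and also to $(\beta,0,1)$. Hence $|Q-P^*|+|Q^*-P|\le|P\cap P^*|$, and so
\[
|F_J\cap V_K|\ge|P\cap P^*|+|Q\cap P^*|+|P\cap Q^*|\ge\mu+\nu.
\]
This proves~(\ref{meet}).

Let $\mathcal F$ consist of $\emptyset$, the set $E$ with weight $r=a+k$, the sets $F_J$ with $1\le|J|\le k$, with weights $a+|J|-1$, and the sets $E-V_K$ with $1\le|K|\le k-1$, with weights $r-|K|$. In $\mathcal F^*$, the set $E$ has weight $b+k-1$, the set $V_K$ has weight $b+|K|-1$, and $E-F_J$ has weight $b+k-1-|J|$. These weights are all non-negative.

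We have $p=2k+1$ and $\bar p\ge 2k$. If $a\ge 3$, then $k\le a-2$, since $a\ge 2k$. If $a=2$, then $k=1$ and $\bar p-p=b-4\ge 2$. So, by Lemma~\ref{compatible}, any two sets $F_J$ are compatible. If $k\ge 2$, then Lemma~\ref{compatible} also applies to the sets $V_K$ in $\mathcal F^*$, with $(b,k-1,a,g+1)$ in place of $(a,k,p,\bar p)$. Hence any two sets $E-V_K$ are compatible in $\mathcal F$. Lastly, by~(\ref{meet}),
\[
\rho(F_J\cap(E-V_K))\le|F_J|-|J|-|K|=w(F_J)-|K|,
\]
and $\rho(F_J\cup(E-V_K))\le r$, so $F_J$ and $E-V_K$ are compatible. By Lemma~\ref{build}, $\mathcal F$ defines a matroid $M$, and $\mathcal F^*$ defines $M^*$.

The set $C_i$ has weight $a$, so it is dependent. By~(\ref{meet}), it meets $E-V_K$ in at most $a-|K|\le r-|K|$ elements, and the other non-empty members of $\mathcal F$ have weight at least $a$. Thus all $a$-element subsets of $C_i$ are independent, and $C_i$ is a circuit. Similarly, $\rho^*(D_j)\le b$, as we see from $V_{\{j\}}$ if $k\ge 2$, and from $E$ if $k=1$. By~(\ref{meet}), $D_j$ meets $E-F_J$ in at most $b-|J|$ elements, and the other non-empty members of $\mathcal F^*$ have weight at least $b$. Thus $D_j$ is a cocircuit. Hence $\sigma$ is nearly $(s,t)$-cyclic. As $g$ is odd, Lemma~\ref{parity} shows that it is not $(s,t)$-cyclic.
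\end{proof}

\begin{lemma}\label{sporadic}
There is an $(s,t)$-exceptional ordering on $n$ elements if $s\ge 3$, $t\ge 4$, and $n=s+t-2$, and also if $s=t=3$ and $n=6$.
\end{lemma}

\begin{proof}
In the first case, let $H=[0,a]-\{1\}$, and let $M$ be the rank-$a$ matroid on $\Z_n$ in which every $a$-element set except $H$ is a basis. Its $s$-element circuits are the $s$-element sets not containing $H$, and its $t$-element cocircuits are the $t$-element sets not containing $E-H$. As $H$ is not an interval, at most one of the $b$ single-element extensions of an $a$-element interval contains $H$. The same argument applies in $M^*$, so $\sigma$ is nearly $(s,t)$-cyclic. Since $b\ge 3$, the set $[-2,a-2]$ avoids $a$ and so is a circuit, whereas $[0,a]$ is not. Hence $\sigma$ is exceptional.

In the second case, order the edges of $K_4$ as $(12,13,14,24,34,23)$. Consecutive edges are adjacent, so they lie in a triangle and a triad of $M(K_4)$. However, neither $\{12,13,14\}$ nor $\{13,14,24\}$ is a circuit.
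\end{proof}

\section{Proofs of Theorems~\ref{threshold} and~\ref{spectrum}}
\label{proofs}

\begin{proof}[Proof of Theorem~\ref{spectrum}]
First let $t\ge 4$. If (i) holds, then an exceptional ordering exists by Lemma~\ref{sporadic} when $g=0$, and by Proposition~\ref{even} when $g\ge 2$. If (ii) holds, then $a=2$ implies $b\ge 6$, and one exists by Proposition~\ref{odd}.

Conversely, suppose there is an exceptional ordering. If $g\in\{0,2\}$, then (\ref{E}) holds, as $a\ge 2$ and $b\ge 3$. If $g=1$, then Lemma~\ref{small} implies that $a\ge 3$ or $b\ge 6$, so (ii) holds. If $g\ge 3$, then (\ref{E}) or (\ref{O}) holds by Lemma~\ref{necessary}, and in the latter case $s\ge 5$. Thus (i) or (ii) holds.

Now let $s=t=3$. There is no exceptional ordering for $n\in\{4,5\}$ by Lemma~\ref{small}, and none for $n\ge 7$ by Lemma~\ref{necessary}. There is one for $n=6$ by Lemma~\ref{sporadic}.
\end{proof}

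\begin{proof}[Proof of Theorem~\ref{threshold}]
The case $s=2$ is Lemma~\ref{two}. For $s\ge 3$, the largest value of $n$ allowed by Theorem~\ref{spectrum} is $6$ if $s=t=3$, is $4s-8$ if $s=t\ge 4$, and is $3s+t-6$ if $s<t$. In each case this is $N(s,t)-1$.

It remains to prove the last statement. Let $s\ge 4$, and consider the matroid $M_k$ of Proposition~\ref{even}, where $k=a-1$ if $a<b$, and $k=a-2$ if $a=b$. It has $n=N(s,t)-1$ elements. Suppose it has an $(s,t)$-cyclic ordering. Then $n$ is even by Lemma~\ref{parity}, and there is a cyclic sequence of $n/2$ distinct $s$-element circuits in which consecutive members share $a-1$ elements. Each of these circuits is one of the sets $C_i$.

If $s=t=4$, then $n=8$ and two of these circuits are disjoint. But any two translates of $\{0,1,2,4\}$ in $\Z_8$ meet, a contradiction. In all other cases, $k\ge 2$. Let $2\le z\le n/2$. The intervals $[1-a,0]$ and $[z-a+1,z]$ share $(a-z)^+$ elements. The extra element of $C_0$ lies in $C_z$ only if $z\ge k+1$. The extra element of $C_z$ lies in $C_0$ only if $z\ge b+k$, which forces $a=b$, and so $a=k+2\ge 4$. As $a\ge 3$, it follows that $|C_0\cap C_z|\le a-2$. Hence consecutive members of our sequence have the form $C_i$ and $C_{i\pm1}$. This gives a cycle of length $n/2$ in a cycle of length $n$, a final contradiction.
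\end{proof}

\end{document}
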